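# Cellularity and Koszulity of generalized and trihedral zigzag algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrig and Tubbenhauer determined when the zigzag algebra of a simple graph is cellular, relative cellular, quasi-hereditary or Koszul, and asked about generalizations, in particular the trihedral zigzag algebras. We give necessary and sufficient conditions for all four properties in two settings. The first allows loops, multiple edges, arbitrary nondegenerate pairings and arbitrary vertex conditions. It yields a classification of the cellular self-injective algebras with radical cube zero over an algebraically closed field of characteristic not 2, and shows that recognizing them is NP-complete. The second is the trihedral zigzag algebra of any three-coloured simplicial complex, over any field. In particular, the trihedral zigzag algebras of type A and positive level are Koszul and graded cellular.

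## 1. Introduction

### 1.1. Known results

Let $K$ be a field, $\Gamma$ a finite connected simple graph, and $C$ a set of vertices. Consider the zigzag algebra of $\Gamma$ modulo its volume elements at $C$. The main theorems of Ehrig and Tubbenhauer [ET1] say the following.

- It is cellular exactly when $\Gamma$ is a path and $C$ is empty or a single end vertex.
- The only further relative cellular cases are cycles with $C=\emptyset$.
- It is quasi-hereditary exactly when $\Gamma$ is a path and $C$ is a single end vertex.
- It is Koszul unless $C=\emptyset$ and $\Gamma$ is of type ADE.

Over algebraically closed fields of characteristic not 2, Ariki, Kase, Miyamoto and Wada [AKMW] classified the self-injective cellular algebras of polynomial growth. They also settled cellularity for ordinary zigzag algebras of loopless multigraphs. Koszulity is known for much more general zigzag algebras, by Martínez-Villa [MV] and Etingof–Eu [EE].

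The introduction of [ET1] raises the corresponding questions for the trihedral zigzag algebras of Mackaay, Mazorchuk, Miemietz and Tubbenhauer [MMMT]. I know of no earlier answer to them, and of no classification of cellular self-injective algebras with radical cube zero in arbitrary representation type.

### 1.2. Zigzag algebras of bilinear forms

Let $I$ be a finite set and $C\subseteq I$. Let $V=\bigoplus_{i,j\in I}V_{ij}$ be a finite-dimensional space with a nondegenerate bilinear form $\beta$, not necessarily symmetric, under which $V_{ij}$ pairs only with $V_{ji}$. Define an algebra in degrees $0,1,2$ by

$$Z=Z(\beta,C)=\bigoplus_{i\in I}Ke_i\ \oplus\ V\ \oplus\ \bigoplus_{i\notin C}Kx_i .$$

The $e_i$ are orthogonal idempotents, $V_{ij}=e_iVe_j$ and $x_i\in e_iZe_i$. For $u\in V_{ij}$ and $v\in V$ we put $uv=\beta(u,v)x_i$, where $x_i=0$ for $i\in C$.

Put $m_{ij}=\dim V_{ij}$. The symmetric matrix $M=(m_{ij})$ is the adjacency matrix of a multigraph $\Gamma$ with $m_{ii}$ loops at $i$. We assume $\Gamma$ connected. The algebras of [ET1] are those with $\Gamma$ simple and $\beta$ symmetric.

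Define $\nu\in GL(V)$ by $\beta(u,v)=\beta(v,\nu u)$. It is an isometry and preserves each $V_{ij}$. Let $\tau_i$ be the number of Jordan blocks of $\nu|_{V_{ii}}$ that have eigenvalue $1$ and odd size.

A **decomposition** is a pair $(F,D)$ with the following properties.

- $F$ is a set of ordered pairs $(i,j)$ with $i\ne j$ and $j\notin C$. Each vertex occurs at most once as a first entry and at most once as a second entry.
- $D$ is a nonnegative integer matrix with columns indexed by $I$. For $i\notin C$, column $i$ has sum at most $\tau_i$.
- With $E_{ij}$ the matrix units,
$$M=\sum_{(i,j)\in F}(E_{ij}+E_{ji})+D^{\mathsf T}D. \tag{1}$$

**Theorem A.** In (1) and (2), assume either that $K$ is algebraically closed of characteristic not 2, or that all $m_{ij}\le1$.

1. $Z$ is relative cellular if and only if there is a decomposition such that $\nu|_{V_{ji}}$ is diagonalizable whenever $(i,j),(j,i)\in F$ and $m_{ij}=2$.
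2. $Z$ is cellular if and only if there are a decomposition and a total order on $I$ with this property: for each $(i,j)\in F$ we have $m_{ij}=1$, and $i$ is larger than $j$ and than every other neighbour of $j$.
3. $Z$ is quasi-hereditary if and only if $\Gamma$ is a simple path and $C$ is a single end vertex.
4. $Z$ is Koszul if and only if $C\neq\emptyset$ or $M$ has spectral radius at least 2.

Parts (1) and (2) are the new content. Parts (3) and (4) are routine extensions of the results quoted above, and (4) is needed for Theorem B. The order condition in (2) is the zero forcing rule of [AIM].

If $\Gamma$ is simple, equation (1) forces $D=0$, and we recover all the main theorems of [ET1] over every field. With loops there are many new examples. For instance, a complete graph with one loop at each vertex gives a cellular algebra for every $\beta$ and $C$: take $F=\emptyset$ and $D=(1,\dots,1)$.

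Suppose $K$ is algebraically closed of characteristic not 2. Then cellularity is Morita invariant [KX1], and self-injective cellular algebras are weakly symmetric [KX2]. Every nonsimple connected basic weakly symmetric algebra with radical cube zero is some $Z(\beta,\emptyset)$: take for $V$ a complement to the socle in the radical. So **Theorem A(2) classifies all cellular self-injective algebras with radical cube zero** over $K$. The next result shows that the criterion cannot be made efficiently decidable unless P = NP.

**Corollary.** Fix an algebraically closed field of characteristic not 2. Given a multigraph $\Gamma$, it is NP-complete to decide whether its ordinary zigzag algebra ($\beta$ symmetric, $C=\emptyset$) is cellular. The same holds for relative cellularity.

### 1.3. Trihedral zigzag algebras

Let $K$ be arbitrary. Let $H$ be $K[\alpha_1,\alpha_2,\alpha_3]$ modulo the elementary symmetric polynomials, with maximal ideal $\mathfrak m$. Its graded pieces have dimensions $1,2,2,1$, and its socle is $H_3$.

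Let $X$ be a finite connected simplicial complex whose vertices are coloured $1,2,3$, with adjacent vertices coloured differently. We call its 2-simplices *faces*. For a vertex $i$, write $\alpha_i$ for the variable of its colour. For an edge $ij$, write $\alpha_{ij}$ for the variable of the third colour. Then $\alpha_i\alpha_j=\alpha_{ij}^2$ and $H/(\alpha_{ij})\cong K[t]/(t^2)$. Put

$$\nabla=\nabla(X)=\bigoplus_i He_i\ \oplus\bigoplus_{(i,j)\text{ adjacent}}\big(H/(\alpha_{ij})\big)\,[j|i].$$

Here $H$ is central, the *arrow* $[j|i]\in e_j\nabla e_i$ has degree 1, and for $k\ne i$

$$[i|j][j|i]=\alpha_i\alpha_je_i,\qquad [k|j][j|i]=\begin{cases}\alpha_i[k|i]&\text{if $ijk$ is a face},\\0&\text{otherwise.}\end{cases}$$

This product is associative. Indeed, a product of three arrows vanishes in both bracketings unless it runs around a face $ijk$. In that case the two bracketings give $\alpha_i^2\alpha_k$ and $\alpha_i\alpha_j^2$, which are equal.

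Let $\mathbb T$ be the triangular tiling of the plane. Its vertex set is $\mathbb Z^2$, the vertex $(m,n)$ has colour $m-n \bmod 3$, and its faces are

$$R_v=\{v,v+\epsilon_1,v+\epsilon_2\},\qquad R'_v=\{v,v-\epsilon_1,v-\epsilon_2\}.$$

Let $\mathsf A_e$ be the full subcomplex on the vertices with $m,n\ge0$ and $m+n\le e$. The relations above are those of [MMMT, Section 5C], where they are imposed in type A and all degrees are doubled. Thus $\nabla(\mathsf A_e)$ is the trihedral zigzag algebra of level $e$.

**Theorem B.** The following hold over any field.

1. $\nabla(X)$ is Koszul if and only if $X$ has an edge.
2. $\nabla(X)$ is never quasi-hereditary. If $X$ has an edge, neither is its quotient by any ideal contained in $\mathfrak m\nabla$. In particular, no vertex conditions make it quasi-hereditary.
3. $\nabla(X)$ is relative cellular if and only if $X$ has a cell pattern. It is cellular if and only if $X$ has an acyclic cell pattern.

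A cell pattern is a numbered family of cliques satisfying explicit local conditions (Definition 5.1). For natural classes of complexes the criterion becomes geometric.

A *flat torus* is a simplicial quotient of $\mathbb T$ by a lattice of colour-preserving translations. An *immersion* is a colour-preserving simplicial map that sends each vertex link isomorphically onto a full subcomplex of the target link.

**Theorem C.**

1. If $X$ immerses in $\mathbb T$, then $\nabla(X)$ is cellular, and graded cellular for the doubled grading. This applies to every $\mathsf A_e$. If $X$ immerses in a flat torus, then $\nabla(X)$ is relative cellular.
2. If $\nabla(X)$ is relative cellular, then every vertex has degree at most 6.
3. Let $X$ triangulate a closed orientable surface of positive genus. Then $\nabla(X)$ is not cellular, and it is relative cellular if and only if $X$ is a flat torus.
4. Let $X$ triangulate a disc, with all interior degrees at least 6. Then $\nabla(X)$ is cellular if and only if it is relative cellular, if and only if all interior degrees equal 6 and all boundary degrees are at most 5.

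## 2. Cell data adapted to the vertices

We recall the definition from [ET2], saying "later" for "smaller in the cell order". A *relative cell datum* on a finite-dimensional algebra $A$ consists of:

- a basis $c^\lambda_{ST}$, where $\lambda$ runs over a set of *cells* and $S,T$ over an index set attached to $\lambda$;
- an anti-involution with $(c^\lambda_{ST})^*=c^\lambda_{TS}$;
- orthogonal $*$-fixed idempotents $\varepsilon$ with sum 1, and an assignment $S\mapsto\varepsilon_S$ with $c^\lambda_{ST}\in\varepsilon_SA\varepsilon_T$;
- a partial order on the cells for each $\varepsilon$.

There are two axioms.

**(R1)** We have $ac^\lambda_{ST}\equiv\sum_{S'}r_a(S',S)c^\lambda_{S'T}$ modulo cells later than $\lambda$ for $\varepsilon_T$. The scalars do not depend on $T$, and they define the *cell module* $\Delta(\lambda)$.

**(R2)** For $a\in\varepsilon_SA\varepsilon_S$, the product $ac^\lambda_{ST}$ involves only $\lambda$ and cells later than $\lambda$ for $\varepsilon_S$.

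Cellular algebras [GL] are the case of the single idempotent 1.

**Lemma 2.1.** Let $A/\operatorname{rad}A\cong K^I$, and let $(e_i)_{i\in I}$ be a complete set of primitive orthogonal idempotents. If $A$ is relative cellular, it has a datum whose idempotents are the $e_i$ and whose orders are total. It is cellular if and only if it has such a datum with all orders equal.

*Proof.* Each $\varepsilon A\varepsilon$ is cellular [ET2, Proposition 2.8], so its simple modules are self-dual under $*$ [GL]. Hence $*$ is trivial on $A/\operatorname{rad}A$.

If $e\in\varepsilon A\varepsilon$ is a primitive idempotent, a suitable polynomial in $ee^*$ is therefore a $*$-fixed idempotent congruent to $e$ modulo the radical. Repeating this in the complementary corner, we split each $\varepsilon$ into $*$-fixed primitive idempotents. After transporting the datum by an inner automorphism, these are the $e_i$.

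Change basis in each $\varepsilon\Delta(\lambda)$, and correspondingly in both indices of $c^\lambda_{ST}$, so that each $S$ is fixed by one of the $e_i$. Call it $e_S$.

Let $B\subseteq\varepsilon_SA\varepsilon_T$ be spanned by the basis elements from cells later than $\lambda$ for both $\varepsilon_S$ and $\varepsilon_T$. By (R1), (R2) and their images under $*$, the space $B$ is a sub-bimodule and $e_Sc^\lambda_{ST}e_T\equiv c^\lambda_{ST}\pmod B$. So replacing $c^\lambda_{ST}$ by $e_Sc^\lambda_{ST}e_T$ is unitriangular for both orders, and it preserves the axioms.

Give each $e_i$ a total refinement of the order of its $\varepsilon$. In the cellular case use the same refinement for all $i$. Conversely, a datum with all orders equal is cellular. ∎

We use only such data. Put $d_{\lambda i}=\dim e_i\Delta(\lambda)$, and say that $\lambda$ *contains* $i$ if $d_{\lambda i}>0$. The order at $i$ matters only on the cells containing $i$. In this order, $P_i=Ae_i$ is filtered from top to bottom with layers $\Delta(\lambda)^{\oplus d_{\lambda i}}$. In particular

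$$\dim e_jAe_i=\sum_\lambda d_{\lambda i}d_{\lambda j}. \tag{2}$$

We write $L_i$ for the top of $P_i$. When all $d_{\lambda i}\le1$, we index the basis elements of $\lambda$ by vertices.

## 3. Cellularity of $Z(\beta,C)$

Connectedness of $\Gamma$ is not used in this section.

### 3.1. Involutions on the loops

Let $\beta$ be a nondegenerate form on $W$, with $\nu$ and $\tau$ defined as in §1.2. A *flip* is a linear map $\sigma$ with $\sigma^2=1$ and $\beta(\sigma u,\sigma v)=\beta(v,u)$. Its *signature* is $\dim\ker(\sigma-1)-\dim\ker(\sigma+1)$.

**Lemma 3.1.** Over an algebraically closed field of characteristic not 2, the signatures of flips are exactly $\tau,\tau-2,\dots,-\tau$. In particular $\tau\equiv\dim W\pmod 2$.

*Proof.* For a flip $\sigma$, both $\beta(\sigma u,\nu\sigma v)$ and $\beta(\sigma u,\sigma\nu^{-1}v)$ equal $\beta(u,v)$. So $\sigma\nu\sigma=\nu^{-1}$. Write $W=W_1\oplus W'$, with $\nu-1$ nilpotent on $W_1$ and invertible on $W'$. The two summands are orthogonal and $\sigma$-stable.

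On $W'$ the alternating form $\beta(u,v)-\beta(v,u)=\beta(u,(1-\nu)v)$ is nondegenerate, and both eigenspaces of $\sigma$ are isotropic for it. So $W'$ contributes 0 to the signature.

On $W_1$ the operator $\nu-\nu^{-1}$ has the same Jordan type as $\nu-1$ and anticommutes with $\sigma$. It therefore has a Jordan basis of $\sigma$-eigenvectors, with alternating signs along each chain. Even blocks contribute 0 and odd blocks contribute $\pm1$. So only the stated values occur.

For existence we use two published results. By the canonical form of [HS, Theorem 2.1(a)], $W$ is an orthogonal sum of spaces on which $\nu$ is either $J_n((-1)^{n+1})$, or $J_n(z)\oplus J_n(z^{-1})$ with $z\neq(-1)^{n+1}$. By Gow's theorem [Go], every nondegenerate bilinear form has a flip.

Choose a flip on each summand. By the first part, exactly $\tau$ of them have signature $\pm1$, and the others have signature 0. Since the negative of a flip is a flip, we can choose the signs freely. ∎

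### 3.2. Necessity in Theorem A(1) and (2)

Take a datum as in Lemma 2.1. The first cell at $i$ has $d_{\lambda i}=1$ and a cell module with top $L_i$. If $i\notin C$, then $P_i$ has simple socle $Kx_i$. So the last cell at $i$ has $d_{\lambda i}=1$ and a cell module with socle $L_i$ (compare [AKMW, §2]). By (2), it differs from the first cell at $i$.

Call a cell *outer* if it is first at some vertex, or last at some vertex outside $C$. Call it *inner* otherwise.

The module $\operatorname{rad}P_i/Kx_i$ is semisimple. So if $\Delta(\lambda)$ is not semisimple, then at every vertex $i$ that it contains, either $\lambda$ is first, or $\lambda$ is last and $i\notin C$. Comparing tops and socles shows that $\lambda$ contains exactly two vertices. It is first at some $i$ and last at some $j\notin C$, and $\Delta(\lambda)$ is uniserial of length two.

Let $F$ be the set of these pairs $(i,j)$. Every other outer cell has a simple cell module. Let $D$ have the rows $(d_{\lambda i})_i$ for inner $\lambda$. Subtracting the contributions of the outer cells from (2) gives (1).

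**Column sums.** Let $i\notin C$. The basis element of $e_iZe_i$ from the last cell spans $Kx_i$, so $x_i^*=x_i$. Hence $*$ induces a flip on $V_{ii}\cong\operatorname{rad}(e_iZe_i)/Kx_i$. The inner cells provide a basis of this space, which $*$ permutes with $\sum_{\lambda\text{ inner}}d_{\lambda i}$ fixed points. By Lemma 3.1 this sum is at most $\tau_i$. If $m_{ii}\le1$, the bound holds over any field, because $\tau_i=m_{ii}$. So $(F,D)$ is a decomposition.

**Double edges.** Suppose that $(i,j),(j,i)\in F$ come from cells $\lambda,\mu$, and that $m_{ij}=2$. Then $a=c^\lambda_{ji}$ and $b=c^\mu_{ji}$ form a basis of $V_{ji}$.

Since $bc^\lambda_{ii}\in Kb$, the element $b$ acts as zero on $\Delta(\lambda)$. Since $\lambda$ is last at $j$, this gives $ba^*=0$. Symmetrically, $a^*b=0$. Thus $\beta(a^*,\nu b)=0=\beta(a^*,b)$, so $\nu b\in Kb$. Applying $*$ to the two equations gives $\nu a\in Ka$ in the same way. So $\nu|_{V_{ji}}$ is diagonalizable.

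**The cellular case.** Now all orders agree. Order the vertices by their first cells, with later meaning larger. Let $(i,j)\in F$ come from $\lambda$.

Cells containing $i$ are no earlier than $\lambda$, and cells containing $j$ are no later. So only $\lambda$ contains both, and $m_{ij}=1$. If $l\ne i$ is $j$ or a neighbour of $j$, then $l$ shares a cell with $j$. Its first cell is therefore earlier than $\lambda$, that is, $l<i$. ∎

### 3.3. Sufficiency in Theorem A(1) and (2)

Let $(F,D)$ be as in part (1), and discard the zero rows of $D$. We construct an anti-involution fixing all $e_i$ and $x_i$, and then a basis.

**Edges.** Fix adjacent vertices $i\ne j$. Choose a nondegenerate symmetric form $g$ on $V_{ji}$ for which $\nu$ is self-adjoint. Such a form exists for every linear operator [TZ]. If $\nu|_{V_{ji}}$ is diagonalizable, choose $g$ so that an eigenbasis is orthonormal.

Define $*:V_{ji}\to V_{ij}$ by $\beta(u^*,v)=g(u,v)$, and use its inverse on $V_{ij}$. The form $f(u,v)=\beta(u,v^*)=g(v,\nu u)$ is also symmetric and nondegenerate. Thus $*$ reverses products on $V_{ji}\oplus V_{ij}$.

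If $(i,j)\in F$, choose $a\in V_{ji}$ with $f(a,a)\ne0$. If $(j,i)\in F$, choose $b\in V_{ji}$ with $g(b,b)\ne0$. If both pairs lie in $F$, we also require $f(a,b)=g(a,b)=0$. This can be arranged as follows.

- If $\nu|_{V_{ji}}$ is diagonalizable, take two members of the eigenbasis.
- Otherwise $m_{ij}\ge3$, so the quadratic polynomial $g(a,a)$ is irreducible. It does not divide $g(\nu a,a)$, since $\nu$ is not scalar. Hence the polynomial $g(a,a)g(\nu a,\nu a)-g(\nu a,a)^2$ is nonzero. For generic $a$, we have $f(a,a)\neq0$ and the plane $\langle a,\nu a\rangle$ is $g$-nondegenerate. Take $b$ anisotropic in its $g$-orthogonal complement.

Put $a_{(i,j)}=a$ and $a_{(j,i)}=b^*$ whenever these pairs lie in $F$. Let $W_{ji}\subseteq V_{ji}$ be cut out by whichever of the equations $f(u,a)=0$ and $g(u,b)=0$ apply, and put $W_{ij}=W_{ji}^*$. Then $W_{ji}$ is a complement to the chosen vectors, of dimension $(D^{\mathsf T}D)_{ji}$.

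**Inner cells.** Each row $\lambda$ of $D$ gives a cell with $d_{\lambda i}$ indices at the vertex $i$. For $i\ne j$, label any basis of $W_{ji}$ by the triples $(\lambda,S,T)$ with $S$ at $j$ and $T$ at $i$. Use its image under $*$ for $W_{ij}$.

On $V_{ii}$ we need a basis labelled in the same way, on which $*$ exchanges $S$ and $T$. For $i\notin C$, this exchange must be a flip. If $i\in C$ or $m_{ii}\le1$, any basis works. Otherwise note that $\sum_\lambda d_{\lambda i}\equiv m_{ii}\pmod2$. So Lemma 3.1 gives a flip of signature $\sum_\lambda d_{\lambda i}$. It is conjugate to the required permutation, so the basis exists.

**Outer cells.** For $(i,j)\in F$ and $a=a_{(i,j)}$, take the cell

$$c_{ii}=e_i,\qquad c_{ji}=a,\qquad c_{ij}=a^*,\qquad c_{jj}=aa^*\in K^\times x_j .$$

Every remaining $e_i$, and every remaining $x_j$ with $j\notin C$, forms a cell by itself. At the vertex $i$, put the cell of $e_i$ first and, if $i\notin C$, the cell of $x_i$ last.

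**The axioms.** The radical maps $\operatorname{rad}P_i$ into $Kx_i$. This gives (R1) for the inner cells and the one-element cells, with the radical acting as zero.

On the cell of $(i,j)$, the element $a$ sends the index $i$ to the index $j$, and every other basis element $u$ of the radical acts as zero. This is clear in $P_i$. It holds in $P_j$ because $ua^*=0$ by construction.

Axiom (R2) follows from (R1) for basis elements in $e_iZe_i$. For the others it holds because $\operatorname{rad}(e_iZe_i)V_{ij}=0$ when $i\ne j$. This proves part (1).

In the situation of part (2), list the cells of the $e_i$ in the given order of $I$. Insert each inner cell after the cell of $e_l$ and before the next such cell, where $l$ is its largest vertex. Put the one-element cells $\{x_j\}$ at the end.

Let $(i,j)\in F$. An inner cell containing $j$ does not contain $i$, because $m_{ij}=1$. So all its vertices are smaller than $i$, and it precedes the cell of $(i,j)$. So does the cell of $e_j$. This single order therefore has the required first and last cell at every vertex, and $Z$ is cellular. ∎

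### 3.4. Proof of the Corollary

For symmetric $\beta$ we have $\nu=1$ and $\tau_i=m_{ii}$, so the conditions involving $\nu$ and $\tau_i$ are automatic. The matrix $D$ has at most $\operatorname{tr}M$ nonzero rows. So both problems are in NP, with $\Gamma$ given by its list of edges.

It is NP-complete to decide whether the edges of a tripartite graph $G$ can be partitioned into triangles [Co]. We may assume that all degrees of $G$ are even. Form $\Gamma$ by attaching to each vertex $i$ exactly $\deg_G(i)/2$ loops and two new loopless leaves $i',i''$.

In any decomposition, the columns of $D$ at the leaves vanish. So the edges $ii'$ and $ii''$ come from $F$, and $F$ has room for no others. The support of each row of $D$ is a clique of $G$, so it covers at most two edges at $i$. At most $\deg_G(i)/2$ supports contain $i$, and they must cover all $\deg_G(i)$ edges of $G$ at $i$. Hence the nonempty supports are triangles that partition the edges of $G$.

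Conversely, given such a partition, let $D$ be its incidence matrix and let $F=\{(i'',i),(i,i')\}_i$. Order all the $i'$ first, then all the $i$, then all the $i''$. Theorem A(2) applies. ∎

## 4. Quasi-heredity and Koszulity

**Proof of Theorem A(3).** A heredity chain can be refined so that it begins with some $Ze_iZ$. This ideal is a heredity ideal exactly when $e_iZe_i=K$ and the multiplication $Ze_i\otimes e_iZ\to Z$ is injective [DR].

The first condition says that $i\in C$ and $m_{ii}=0$. The product $V_{ji}V_{il}$ vanishes unless $j=l\notin C$, and then it has dimension at most one. So the second condition says that $i$ is isolated, or is a leaf whose neighbour $j$ is not in $C$.

In the latter case the quotient is the algebra for $\Gamma-i$ with vertex condition $(C\setminus\{i\})\cup\{j\}$. Induction on $|I|$ gives both directions. ∎

**Proof of Theorem A(4).** First let $C\ne\emptyset$. Let $\Pi$ be the tensor algebra of the dual of $V$ over $K^I$, modulo the relations $r_i=\beta|_{e_iV\times Ve_i}$ for $i\notin C$.

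For $i\notin C$, choose a neighbour $\pi(i)$ closer to $C$. Order the arrows of $\Pi$ so that the largest one dual to $e_iV$ belongs to $V_{i,\pi(i)}$. By nondegeneracy, the lexicographically leading word of $r_i$ is a path $i,\pi(i),i$. These words have no overlaps, since $\pi(\pi(i))=i$ is impossible.

So the Anick–Green resolutions [AG] of the simple $\Pi$-modules are linear and have length at most two. The quadratic dual of $\Pi$ is therefore Koszul and vanishes in degrees at least three. It agrees with $Z$ in lower degrees, so $Z$ is Koszul.

Now let $C=\emptyset$. We use the recursion of [Be] and [ET1]. The algebra $Z$ is self-injective, so the syzygies $\Omega^nL_i$ are indecomposable. Put $z_{-1}=0$, let $z_0$ be the $i$-th unit vector, and put $z_{n+1}=Mz_n-z_{n-1}$.

Suppose $\Omega^nL_i$ is generated in degree $n$ and has dimension vectors $z_n,z_{n-1}$ in degrees $n,n+1$. Its projective cover has dimension vectors $z_n,Mz_n,z_n$. So $\Omega^{n+1}L_i$ has dimension vectors $z_{n+1},z_n$ in degrees $n+1,n+2$.

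Let $w>0$ be a Perron eigenvector of $M$, with eigenvalue $\rho$. Then $w\cdot z_n=U_n(\rho)w_i$, where $U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$. If $\rho<2$, this is negative for some $n$, so $Z$ is not Koszul.

If $\rho\ge2$, it is always positive, so $z_{n+1}\ne0$. A generator of $\Omega^{n+1}L_i$ in degree $n+2$ would then split off a proper simple summand, which is impossible. By induction, $Z$ is Koszul. ∎

**Proof of Theorem B(1).** If $X$ is a point, then $\nabla=H$ has an essential cubic relation and is not Koszul. Suppose $X$ has an edge. Koszulity is unaffected by field extension, so we may take $\omega\in K$ with $\omega^2+\omega+1=0$. The central elements

$$y=\alpha_2-\omega\alpha_1,\qquad y'=\alpha_2-\omega^2\alpha_1$$

satisfy $yy'=\alpha_1^2+\alpha_1\alpha_2+\alpha_2^2=0$.

We have $H/(y)\cong K[t]/(t^3)$, with $(\alpha_1,\alpha_2,\alpha_3)\mapsto(t,\omega t,\omega^2t)$. So $\bar\nabla=\nabla/y\nabla$ has basis $e_i,te_i,t^2e_i,[j|i]$. In this quotient $t$ kills the arrows, $[i|j][j|i]$ is a nonzero multiple of $t^2e_i$, and all other products of two arrows vanish.

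Thus $\bar\nabla=Z(\beta,\emptyset)$, where $\Gamma$ is the graph of $X$ with one loop added at each vertex. Its matrix $M$ has a principal $2\times2$ submatrix of ones, so $\rho\ge2$. By Theorem A(4), $\bar\nabla$ is Koszul.

The basis also shows that $\dim y\nabla=\frac12\dim\nabla$, and the same holds for $y'$. So $y,y'$ form an exact pair of zero divisors, a device familiar from commutative algebra [HŞ]. That is, the sequence

$$\cdots\xrightarrow{\ y\ }\nabla(-2)\xrightarrow{\ y'\ }\nabla(-1)\xrightarrow{\ y\ }\nabla\longrightarrow\bar\nabla\longrightarrow0$$

is exact.

Let $Q_\bullet$ be a linear $\bar\nabla$-resolution of $L_i$. By this sequence, $\operatorname{Tor}^\nabla_q(\nabla_0,Q_p)$ is concentrated in degree $p+q$. The spectral sequence of $Q_\bullet$ then shows that $\operatorname{Tor}_n^\nabla(\nabla_0,L_i)$ is concentrated in degree $n$. So $\nabla$ is Koszul. ∎

The Hilbert matrix of $\nabla$ is $(1+t)(1+tM+t^2)$. Hence, when $X$ has an edge, the multiplicities in the $n$-th terms of the minimal resolutions of the simple modules are the entries of $\sum_{r=0}^nU_r(M)$.

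**Proof of Theorem B(2).** Suppose that $\mathfrak a\subseteq\mathfrak m\nabla$ is an ideal and $\nabla/\mathfrak a$ is quasi-hereditary. Its simple modules have no self-extensions. Since $e_i(\operatorname{rad}^2\nabla)e_i=\mathfrak m^2e_i$, the spaces $\mathfrak me_i$ and $\mathfrak m^2e_i$ have the same image in $\nabla/\mathfrak a$. By nilpotency this image is zero. So $\mathfrak a=\mathfrak m\nabla\ne0$.

The algebra $\nabla/\mathfrak m\nabla$ has radical square zero. If $X$ has an edge, its quiver has an oriented cycle, so its global dimension is infinite. It is then not quasi-hereditary. ∎

## 5. Cell structures on $\nabla(X)$

A *clique* is a nonempty set of pairwise adjacent vertices. It has at most three elements, and a three-element clique need not be a face.

A *type* at a vertex $i$ assigns a pair of numbers to each of the two colours other than that of $i$. Call these pairs $(a,b)$ and $(a',b')$. We require one of the following:

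- $(a,a')\in\{(1,2),(2,1),(2,2)\}$ and $(b,b')\in\{(3,4),(4,3),(3,3)\}$;
- $a=a'=3$ and $b=b'=2$, and $t^2+t+1$ has a root in $K$.

For a neighbour $j$ of $i$, write $(a_i(j),b_i(j))$ for the pair assigned to the colour of $j$.

**Definition 5.1.** A *cell pattern* is a family of cliques, with repetitions allowed, in which every vertex lies in exactly six members and every edge lies in exactly two. Each vertex $i$ carries a type and a bijective numbering $p_i$ of its six members by $0,\dots,5$. The following conditions must hold.

**(P1)** The two ends of an edge $ij$ put its two members in the same order. Call the earlier one $\lambda^+_{ij}$ and the later one $\lambda^-_{ij}$. We say that the edge has *sign* $\pm$ in $\lambda_{ij}^\pm$.

**(P2)** For all adjacent $i,j$:

- $p_i(\lambda^-_{ij})\ge a_i(j)$, with equality if and only if $p_j(\lambda^-_{ij})=5$;
- $p_i(\lambda^+_{ij})\le b_i(j)$, with equality if and only if $p_j(\lambda^+_{ij})=0$.

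**(P3)** If $i,j,k$ span a face, then $p_i(\lambda^+_{ij})\le p_i(\lambda^-_{ik})$.

**(P4)** A three-element member is numbered 0 or 5 at one of its vertices if and only if it is a face and its three edges do not all have the same sign in it.

The pattern is *acyclic* if a single total order on the family induces all the numberings.

### 5.1. Two local lemmas

A *flag* is a chain of ideals $H=J_0\supset\dots\supset J_6=0$ with one-dimensional quotients. It need not be graded. Given a flag at the vertex $i$, put

$$a_i(j)=\max\{r:J_r\not\subseteq(\alpha_{ij})\},\qquad b_i(j)=\max\{r:\alpha_{ij}^2\in J_r\}.$$

These numbers depend only on the flag and the colours.

**Lemma 5.2.** The numbers that arise from flags are exactly the types.

*Proof.* In every flag $J_1=\mathfrak m$, $J_5=H_3$ and $J_4\subseteq\mathfrak m^2\subseteq J_2$. For a variable $\alpha$, we have $(\alpha)=K\alpha+\mathfrak m^2$.

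Suppose $J_3=\mathfrak m^2$. Then $J_2=Ku+\mathfrak m^2$ and $J_4=Kv+H_3$, where $u\in H_1$ and $v\in H_2$ are arbitrary nonzero elements. We get $a=1$ if $u\in K\alpha$, and $a=2$ otherwise. We get $b=4$ if $v\in K\alpha^2$, and $b=3$ otherwise. The three variables are pairwise linearly independent, and so are their squares. So exactly the types of the first kind occur.

Suppose $J_3\ne\mathfrak m^2$. Then $H/J_3\cong K[t]/(t^3)$. The coefficients of $t$ in the images of the three variables are not all zero, and their first two elementary symmetric functions vanish. So they are proportional to $(1,\omega,\omega^2)$, where $\omega\in K$ and $\omega^2+\omega+1=0$.

Every variable $\alpha$ therefore generates the maximal ideal of $H/J_3$. Hence $\alpha^2\notin J_3$ and $J_3\not\subseteq(\alpha)$, which gives $a=3$ and $b=2$. Conversely, if such an $\omega$ lies in $K$, there is a flag with $J_3=yH$. ∎

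Fix a vertex $i$, a flag, and numbers $0\le u_j<l_j\le5$ for each neighbour $j$. Define subspaces $P_i^r\subseteq P_i$ by

$$e_iP_i^r=J_re_i,\qquad e_jP^r_i=\begin{cases}H[j|i]&r\le u_j,\\ \mathfrak m[j|i]&u_j<r\le l_j,\\0&r>l_j.\end{cases}\tag{3}$$

**Lemma 5.3.** The $P_i^r$ are all submodules if and only if $a_i(j)\le l_j$ and $u_j\le b_i(j)$ for every neighbour $j$, and $u_j\le l_k$ whenever $i,j,k$ span a face. In that case $\mathfrak m$ kills the layer $P_i^r/P_i^{r+1}$, and on this layer:

- $[j|i]$ acts nontrivially if and only if $r=u_j=0$ or $r=l_j=a_i(j)$;
- $[i|j]$ acts nontrivially if and only if $r=u_j=b_i(j)$ or $r=l_j=5$;
- $[k|j]$, for $j,k\ne i$, acts nontrivially if and only if $ijk$ is a face and $r=u_j=l_k$.

*Proof.* Clearly $\mathfrak mP_i^r\subseteq P_i^{r+1}$. The images under the arrows are as follows.

- $[j|i]P_i^r$ is $H[j|i]$ for $r=0$, is $\mathfrak m[j|i]$ for $1\le r\le a_i(j)$, and is zero afterwards.
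- $[i|j]P_i^r$ is $\alpha_{ij}^2He_i$ for $r\le u_j$, is $H_3e_i$ for $u_j<r\le l_j$, and is zero afterwards.
- $[k|j]P_i^r$ is $\mathfrak m[k|i]$ if $ijk$ is a face and $r\le u_j$, and is zero otherwise.

Comparing these spaces with $P_i^r$ and $P_i^{r+1}$ gives all the assertions. ∎

### 5.2. Necessity in Theorem B(3)

Take a datum as in Lemma 2.1. We first show that all $d_{\lambda i}\le1$.

The algebra $e_i\nabla e_i=H$ has a chain of ideals with layers $(e_i\Delta(\lambda))^{\oplus d_{\lambda i}}$, and $\sum_\lambda d_{\lambda i}^2=6$. The first and last layers have $d_{\lambda i}=1$, since $H$ has simple top and socle. So if some $d_{\lambda i}\ge2$, then $\mathfrak m/H_3\cong N\oplus N$ with $\dim N=2$.

Commuting nilpotent $2\times2$ matrices are linearly dependent, so some nonzero $u\in H_1$ kills $N$. Then $uH_1=0$, which contradicts $\operatorname{soc}H=H_3$.

By (2), the vertex sets of the cells are now cliques, with six through each vertex and two through each edge. Number the cells at $i$ by the order at $i$. Since $e_j\nabla e_i$ is a uniserial $H$-module of length two, the cell filtration of $P_i$ has the form (3). Its flag gives a type, by Lemma 5.2.

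The basis element of $e_j\nabla e_i$ that is later at $i$ spans $\mathfrak m$ times the other one. By (R2), its cell is also later at $j$. This is (P1). Lemma 5.3 gives (P3) and the inequalities in (P2).

Finally, $\Delta(\lambda)$ occurs as a layer of $P_i$ for every $i\in\lambda$. So the same arrows must act nontrivially on all these layers. By Lemma 5.3, agreement at the two ends of each edge is exactly the pair of equality clauses in (P2). Given these clauses, the rule in the layers of $P_j$ and $P_k$ reads

$$[k|j]\text{ acts nontrivially}\iff p_j(\lambda)=0\ \text{ or }\ p_k(\lambda)=5. \tag{4}$$

If $\lambda$ has a third vertex $i$, the rule in the layer of $P_i$ reads

$$[k|j]\text{ acts nontrivially}\iff\lambda\text{ is a face, $ij$ has sign $+$, and $ik$ has sign $-$}. \tag{5}$$

Agreement of (4) and (5) for all orderings of $\lambda$ is equivalent to (P4). To see this, note that both edges at a vertex numbered 0 have sign $+$, and both edges at a vertex numbered 5 have sign $-$. A triangle with mixed signs has exactly one vertex whose two edges have equal signs.

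So we have a cell pattern. It is acyclic if the datum is cellular. ∎

### 5.3. Sufficiency in Theorem B(3)

The $H$-linear map with $e_i^*=e_i$ and $[j|i]^*=-[i|j]$ is an anti-involution of $\nabla$, because $-\alpha_i[i|k]=\alpha_k[i|k]$.

Given a cell pattern, choose flags that realize its types. Filter $P_i$ by (3), with $u_j=p_i(\lambda_{ij}^+)$ and $l_j=p_i(\lambda_{ij}^-)$. By Lemma 5.3 these are filtrations by submodules. By the equivalences just proved, rule (4) holds in the layer belonging to $\lambda$ in every $P_i$ with $i\in\lambda$.

For each member $\lambda$ and each $j\in\lambda$, choose $c^\lambda_{jj}\in(J_r\setminus J_{r+1})e_j$, using the flag at $j$ and $r=p_j(\lambda)$. For distinct $j,k\in\lambda$, choose a nonzero homogeneous $c^\lambda_{jk}\in e_j\nabla e_k$. Take it of degree 1 if the sign of $jk$ is $+$, and of degree 2 if the sign is $-$. Arrange that $(c^\lambda_{jk})^*=c^\lambda_{kj}$.

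These elements form a basis adapted to all the filtrations. Axiom (R2) follows from (P1). For (R1), we must normalize the basis so that the nonzero structure constants of the arrows do not depend on the second index. A member has at most one vertex numbered 0 or 5, by (P1) and (P2). So there are three cases.

**No vertex is numbered 0 or 5.** All arrows act as zero by (4), and no normalization is needed.

**Some $v$ has $p_v(\lambda)=0$.** Put $g_v=e_v$ and $g_j=[j|v]$ for $j\ne v$, and take $c^\lambda_{jk}=g_jg_k^*$. These are permitted choices. Indeed, for $j\ne v$ we have $c^\lambda_{jj}=-\alpha_{jv}^2e_j$ and $p_j(\lambda)=b_j(v)$. If $\lambda$ has three vertices, then by (P4) it is a face and the edge opposite $v$ has sign $-$.

By (4), only the arrows $[j|v]$ act, and $[j|v]c^\lambda_{vk}=c^\lambda_{jk}$ for all $k$.

**Some $v$ has $p_v(\lambda)=5$.** Put $h_v=e_v$ and $h_j=[v|j]$ for $j\ne v$. Each $h_jc^\lambda_{jk}h_k^*$ is a nonzero element of $H_3e_v$:

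- if $j$ or $k$ equals $v$, this holds because $c^\lambda_{vv}$ spans $H_3e_v$ and the edges at $v$ have sign $-$;
- if $j=k\neq v$, it holds because $p_j(\lambda)=a_j(v)$;
- if $j,k,v$ are distinct, it holds because, by (P4), they span a face and $jk$ has sign $+$.

Rescale so that all these products equal one fixed element. The symmetry under $*$ is preserved, since $*$ fixes $H_3e_v$.

By (4), only the arrows $[v|j]$ act. The elements $[v|j]c^\lambda_{jk}$ and $c^\lambda_{vk}$ lie in the one-dimensional top-degree part of $e_v\nabla e_k$. They have the same nonzero product with $h_k^*$, so they are equal.

Thus (R1) holds for generators of $\nabla$, and hence for all elements. So $\nabla$ is relative cellular. If the pattern is acyclic, all orders can be taken equal, and $\nabla$ is cellular. ∎

## 6. Proof of Theorem C

**Part (1).** We first define a pattern on $\mathbb T$ whose members are the faces. Order the faces by decreasing value of $4m+3n$ at their barycentres. Faces sharing a vertex have distinct values. At $v$, the faces numbered $0,\dots,5$ are

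$$R_v,\quad R'_{v+\epsilon_1},\quad R'_{v+\epsilon_2},\quad R_{v-\epsilon_2},\quad R_{v-\epsilon_1},\quad R'_v .$$

For the six neighbours $j$ of $v$, this gives the following table.

| $j-v$ | colour difference | $p_v(\lambda^+),\,p_v(\lambda^-)$ | $p_j(\lambda^+),\,p_j(\lambda^-)$ |
|---|---|---|---|
| $\epsilon_1$ | $+1$ | $0,1$ | $4,5$ |
| $\epsilon_2-\epsilon_1$ | $+1$ | $2,4$ | $1,3$ |
| $-\epsilon_2$ | $+1$ | $3,5$ | $0,2$ |
| $\epsilon_2$ | $-1$ | $0,2$ | $3,5$ |
| $\epsilon_1-\epsilon_2$ | $-1$ | $1,3$ | $2,4$ |
| $-\epsilon_1$ | $-1$ | $4,5$ | $0,1$ |

Assign $(a,b)=(1,3)$ to colour difference $+1$, and $(2,4)$ to colour difference $-1$. The table verifies (P1) and (P2).

For a face $\lambda=ijk$ we have $p_i(\lambda^+_{ij})\le p_i(\lambda)\le p_i(\lambda^-_{ik})$, which is (P3). The face $R_v$ is numbered 0 at $v$ and has signs $+,+,-$. The face $R'_v$ is numbered 5 at $v$ and has signs $-,-,+$. This is (P4).

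The pattern is translation invariant, so it descends to every flat torus.

Now let $\phi:X\to Y$ be an immersion, where $Y$ is $\mathbb T$ or a flat torus. For each face $\lambda$ of $Y$, take as members the connected components of the graph induced on $\phi^{-1}(\lambda)$. If $i$ has two distinct neighbours $j,k$ in this graph, then $ijk$ is a face, by the definition of an immersion. So the components are simplices of $X$.

Each vertex lies in six components and each edge in two. Numbers and types pull back, and (P1)–(P4) are inherited. For $Y=\mathbb T$, the order by barycentres shows that the pattern is acyclic. Now apply Theorem B(3).

For the types used here the flags are graded, so the basis of §5.3 can be chosen homogeneous. Let $\delta$ take the values $0,1,1,2,2,3$ on $0,\dots,5$. The table shows that $c^\lambda_{ij}$ has doubled degree $\delta(p_i(\lambda))+\delta(p_j(\lambda))$. So the cell datum is graded.

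**Part (2).** In any cell pattern,

$$2\deg(i)=\sum_{\lambda\ni i}(|\lambda|-1)\le12,$$

with equality exactly when all six members at $i$ have three vertices.

**Part (3).** By Euler's formula, the average degree is at least 6, with equality only in genus one. If $\nabla(X)$ is relative cellular, part (2) therefore makes $X$ a 6-regular triangulated torus. Its universal cover is $\mathbb T$, and the deck transformations are colour-preserving translations. So $X$ is a flat torus. The converse follows from part (1).

In an acyclic pattern, the earliest member is numbered 0 at all its vertices. By (P2) it is a single vertex, which then has degree less than 6. So a flat torus has no acyclic pattern.

**Part (4).** Every three-element clique of $X$ is a face. Otherwise it would bound a subdisc with $n\ge1$ interior vertices. The degree sum of this subdisc would be $6n+6$ by Euler's formula, but also at least $6n+9$.

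Suppose $X$ has a cell pattern. By part (2), all interior degrees equal 6. Suppose a boundary vertex $i$ has degree 6. All six members at $i$ are then faces. They correspond to edges of the link of $i$, and they cover each vertex of the link twice. The link is a path, so working inward from one end shows that each of these faces occurs twice.

In particular, the member $\lambda=ijk$ numbered 0 at $i$ has a second copy $\mu$. By (P4), the edge $ij$ has sign $+$ in $\lambda$ and the edge $jk$ has sign $-$. So at $j$, the member $\lambda$ comes both before and after $\mu$. This contradiction shows that all boundary degrees are at most 5.

Conversely, assume the degree conditions. Since $X$ is simply connected and its interior degrees are 6, a colour-preserving map of one face into $\mathbb T$ extends face by face to a map $X\to\mathbb T$. Interior links map isomorphically onto hexagons. Boundary links are paths with at most five vertices, so they embed as full subcomplexes of hexagons. The map is therefore an immersion, and $\nabla(X)$ is cellular by part (1). ∎
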